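\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cum}{\mathfrak{c}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The local limit theorem at the critical point]{The local limit theorem for the magnetization of the critical Ising model in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{82B20, 82B27, 60F05, 60K35}

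\begin{abstract}
We prove that the block magnetization of the critical Ising model on $\Z^d$, $d\ge 2$, obeys a local limit theorem, with matching upper and lower bounds for its individual probabilities. In dimension three every limit law has a smooth and strictly positive density. In dimensions $d\ge4$ we obtain the Gaussian local limit theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Local limit theorems for Gibbs fields entered statistical mechanics through the equivalence of ensembles, notably in the work of Dobrushin and Tirozzi \cite{DT}. Let $M_L$ be the sum of the spins $\sigma_x=\pm1$ in the cube $\La_L=\{1,\dots,L\}^d$, and let $\Sg_L^2$ be its variance. For a symmetric state the model statement is
\begin{equation}\label{llt}
\sup_{k\in L+2\Z}\left|\frac{\Sg_L}{2}\,\PP(M_L=k)-f\Big(\frac{k}{\Sg_L}\Big)\right|\longrightarrow 0,
\end{equation}
where $f$ is the density of the limit law of $M_L/\Sg_L$. Convergence in law controls only averages of $\PP(M_L=k)$ over about $\Sg_L$ values of $k$. To condition on the magnetization one needs a single value, and the problem is to pass from the averaged information to the pointwise one. This paper solves that problem for the Ising model at its critical point.

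The main result of \cite{DT} deduces \eqref{llt} from the central limit theorem for finite range interactions. It was extended to long range interactions in \cite{CCT} and \cite{PS}; see also \cite{LPRS} for local limit theorems based on the zeros of partition functions. The deduction in \cite{DT}, \cite{CCT}, \cite{PS} requires $\Sg_L^2$ to be proportional to the volume $L^d$. The reason is visible in the simplest version of the argument. Conditioning on a sublattice makes the remaining spins independent, and this gives
\begin{equation}\label{micro}
\left|\av{e^{itM_L}}\right|\le e^{-ct^2L^d},\qquad |t|\le\pi/2 .
\end{equation}
Convergence in law takes care of the frequencies $|t|\lesssim 1/\Sg_L$, and \eqref{micro} of the frequencies $|t|\gg L^{-d/2}$. At the critical point one has $\Sg_L^2\ge cL^{d+1}$, as a consequence of \cite{Si}. Neither tool then says anything in the range
\begin{equation}\label{gap}
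\Sg_L^{-1}\ll |t|\ll L^{-d/2}.
\end{equation}

The critical law of $M_L/\Sg_L$ is the block distribution function of Binder \cite{Bi}, one of the basic objects of finite size scaling. In the plane the magnetization field has a scaling limit by the work of Camia, Garban and Newman \cite{CGN1}. In \cite{CGN2} these authors showed that the Fourier transform of the limiting magnetization of a square is bounded by $\exp(-c|t|^{16/15})$ for large $|t|$, so that its law has a smooth density. This is the earlier result closest to ours. Its proof uses planar crossing estimates to find, at each scale, many random clusters which can be flipped independently. For $d\ge5$ the limit is Gaussian by the theorems of Aizenman \cite{Ai} and Fr\"ohlich \cite{Fr}, and for $d=4$ by that of Aizenman and Duminil-Copin \cite{ADC}. These are statements about convergence in law. To the best of our knowledge, \eqref{llt} has not been proved at the critical point for $d\ge3$, and for $d=3$ it was not known whether the limit laws have densities.

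We now fix the notation. Throughout, $d\ge2$ and $\PP$ is the Gibbs state of the nearest neighbour ferromagnetic Ising model on $\Z^d$, at zero field and at the critical inverse temperature $\beta_c$. This state is unique, see \cite{ADS} and the references there. In particular it is the limit of the states with free boundary conditions. Its expectation is denoted by $\av{\cdot}$. Distances and diameters refer to the maximum norm $|\cdot|$. For a finitely supported $g:\Z^d\to\R$ and a finite set $A\subset\Z^d$ we write
\[
\sigma(g)=\sum_x g(x)\sigma_x,\qquad M_A=\sigma(\one_A),\qquad M_L=M_{\La_L},\qquad \Sg_L^2=\av{M_L^2}.
\]
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $d$.

Our first theorem covers all frequencies, including those in \eqref{gap}.

\begin{thrm}\label{t:fourier}
There exist $b,c,C>0$, depending only on $d$, with the following property. Let $L\ge1$, and let $W$ be a function of the spins in a set of diameter at most $L/2$, with $|W|\le1$. Then
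\begin{equation}\label{e:fourier}
\left|\av{We^{itM_L}}\right|\le C\exp\big(-c(|t|\Sg_L)^b\big),\qquad |t|\le\pi/2 .
\end{equation}
\end{thrm}

The second theorem contains the local limit theorem and the equivalence of ensembles. In its statement $k$ always belongs to $L+2\Z$, the lattice in which $M_L$ takes its values.

\begin{thrm}\label{t:llt}
The following hold for the critical Ising model on $\Z^d$, $d\ge2$.
\begin{enumerate}[(a)]
\item For all $L$ and $k$,
\[
\PP(M_L=k)\le \frac{C}{\Sg_L}\exp\Big(-\frac{k^2}{4\Sg_L^2}\Big).
\]
\item For every $A>0$ there exist $c_A>0$ and $L_A$ such that
\[
\PP(M_L=k)\ge\frac{c_A}{\Sg_L}\qquad\text{whenever } L\ge L_A,\ |k|\le A\Sg_L .
\]
\item Every sequence $L\to\infty$ has a subsequence along which $M_L/\Sg_L$ converges in law. Along any such subsequence the limit has a strictly positive density $f\in C^\infty(\R)$, and \eqref{llt} holds.
\item If $d\ge4$, then \eqref{llt} holds along the whole sequence with $f(x)=(2\pi)^{-1/2}e^{-x^2/2}$.
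\item Let $0<\theta<1$, $L\ge L_A$ and $|k|\le A\Sg_L$. If the event $E$ depends only on the spins in a set $S\subset\La_L$ of diameter at most $L/2$, then
\[
\big|\PP(E\mid M_L=k)-\PP(E)\big|\le C_{A,\theta}\Big(\frac{|S|\,\Sg_L}{L^d}\Big)^{\theta}.
\]
\end{enumerate}
\end{thrm}

For $d\ge3$ one has $\Sg_L/L^d\le CL^{1-d/2}$, so (e) gives a polynomial rate. No exponent $\theta>1$ is possible, since the conditional mean of $\sigma_x$, averaged over $x\in\La_L$, equals $k/L^d$. The subsequences in (c) cannot at present be avoided when $d=3$, because uniqueness of the scaling limit is a separate open problem. The bounds (a), (b) and (e) do not involve subsequences. Our results concern the infinite volume state, and we make no claim for a torus or for a box with prescribed boundary conditions.

In contrast with \cite{CGN2}, we never condition on the boundary of a box, and we need no crossing or mixing estimate. The main step is Lemma \ref{l:thin}, a differencing lemma for reversible Markov chains. It shows that if $|\av{e^{itM_L}}|$ is not very small, then the same is true after the cube is replaced by a sparse array of much smaller cubes carrying signs. Its proof borrows the twisted transition operator of Nagaev \cite{Na}, and is related in spirit to van der Corput's differencing and to the repeated reflections of \cite{FILS}. The small cubes are almost uncorrelated by the sliding-scale infrared bound of \cite{ADC}. The Lee--Yang theorem then forces the characteristic function of the array to be very small, which is a contradiction.

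The paper is organized as follows. Section \ref{S:prelim} lists the correlation inequalities that we use and proves a preparatory estimate for sparse arrays, Proposition \ref{p:sparse}. Theorem \ref{t:fourier} is proved in Section \ref{S:fourier}, and Theorem \ref{t:llt} in Section \ref{S:llt}.

\section{The critical state and correlation inequalities}\label{S:prelim}

The state $\PP$ is invariant under the symmetries of $\Z^d$ and under the global spin flip. It satisfies the Griffiths and FKG inequalities, see \cite{FV}. We put
\[
G(x)=\av{\sigma_0\sigma_x}\ge 0,\qquad \chi_r=\sum_{|x|\le r}G(x),\qquad
\kappa=\begin{cases}1/4,& d=2,\\ d-2,& d\ge3.\end{cases}
\]

\subsection{The two-point function}
We use two published facts. The inequalities of Messager and Miracle-Sol\'e \cite{MMS} imply
\begin{equation}\label{mms}
G(y)\le G(x)\qquad\text{if } |y|\ge d|x|.
\end{equation}
Moreover,
\begin{equation}\label{sliding}
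\chi_R\le C(R/r)^{d-\kappa}\chi_r,\qquad 1\le r\le R .
\end{equation}
For $d\ge3$ this is the sliding-scale infrared bound \cite[Theorem 5.6]{ADC}. For $d=2$ it follows from the classical estimate $G(x)\asymp|x|^{-1/4}$, see \cite{MW}.

\begin{lemma}\label{l:blocks}
For $1\le\ell\le L$ one has
\begin{equation}\label{e:blocks}
c\,\ell^d\chi_\ell\le\Sg_\ell^2\le\ell^d\chi_\ell,\qquad
\Sg_\ell\le\Sg_L\le C(L/\ell)^{d-\kappa/2}\,\Sg_\ell .
\end{equation}
If $Q$ and $Q'$ are translates of $\La_\ell$ at distance at least $R\ge\ell$, then
\begin{equation}\label{e:cov}
\av{M_QM_{Q'}}\le C(\ell/R)^\kappa\,\Sg_\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Sg_\ell^2=\sum_zG(z)\,|\La_\ell\cap(\La_\ell+z)|$. This is increasing in $\ell$, and lies between $(\ell/2)^d\chi_{\lfloor\ell/2\rfloor}$ and $\ell^d\chi_\ell$. Hence \eqref{e:blocks} follows from \eqref{sliding}. If $|y|\ge R$, we average \eqref{mms} over $|x|\le|y|/d$ and then use \eqref{sliding}, obtaining
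\[
G(y)\le C|y|^{-d}\chi_{|y|}\le C(\ell/R)^\kappa\ell^{-d}\chi_\ell .
\]
Summation over the $\ell^{2d}$ pairs of points in $Q\times Q'$ gives \eqref{e:cov}.
\end{proof}

We shall also use Newman's covariance inequality \cite{N80}. Suppose that the real functions $F_1,F_2$ satisfy $|F_j(\sigma)-F_j(\sigma')|\le\sum_xg_j(x)|\sigma_x-\sigma_x'|$, where $g_j\ge0$ has finite support. Then
\begin{equation}\label{newman}
|\Cov(F_1,F_2)|\le\av{\sigma(g_1)\sigma(g_2)}.
\end{equation}
This follows by applying the FKG inequality to the increasing functions $\sigma(g_j)\pm F_j$.

\subsection{Cumulants}
We denote by $\cum_j(Y)$ the $j$-th cumulant of $Y$. The odd cumulants of $\sigma(g)$ vanish. Let $g\ge0$ and $Y=\sigma(g)$. In finite volume the Lee--Yang theorem gives the representation
\[
\av{e^{zY}}=\prod_j\big(1+z^2/\alpha_j^2\big),\qquad \alpha_j>0,
\]
see \cite{N75}. Thus $\cum_{2k}(Y)/(2k)!=(-1)^{k-1}k^{-1}\sum_j\alpha_j^{-2k}$. This has the following consequences, which pass to the infinite volume limit:
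\begin{equation}\label{ly1}
\frac{|\cum_{2k}(Y)|}{(2k)!}\le\frac1k\Big(\frac{|\cum_4(Y)|}{12}\Big)^{k/2},\qquad k\ge2,
\end{equation}
\begin{equation}\label{ly2}
\av{Y^4}\le3\av{Y^2}^2,\qquad \PP(Y\ge u)\le\exp\Big(-\frac{u^2}{2\av{Y^2}}\Big),\quad u\ge0 .
\end{equation}
A theorem of Shlosman \cite{Sh} states that, for a ferromagnetic Ising model at zero field, the joint cumulant of any $2k$ spins has the sign $(-1)^{k-1}$ or vanishes. Repeated sites are allowed, as one sees by tying auxiliary spins to a site with couplings that tend to infinity. By multilinearity we obtain, for $g$ of arbitrary sign,
\begin{equation}\label{shlosman}
|\cum_{2k}(\sigma(g))|\le|\cum_{2k}(\sigma(|g|))| .
\end{equation}

\subsection{A preparatory result on sparse arrays}
What matters in the next estimate is that it has no additive error term.

\begin{prop}\label{p:sparse}
Let $Q_1,\dots,Q_p$, $p\ge2$, be disjoint translates of $\La_\ell$ such that
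\[
\av{M_{Q_j}M_{Q_k}}\le p^{-3}\,\Sg_\ell^2\qquad\text{for } j\ne k .
\]
Let $g=\sum_j\pm\one_{Q_j}$, with any choice of signs. If $4pt^4\Sg_\ell^4\le1$, then
\[
\av{e^{it\sigma(g)}}\le\exp\Big(1-\frac14\,p\,t^2\Sg_\ell^2\Big).
\]
\end{prop}

\begin{proof}
The absolute value of the joint cumulant of four spins is the sum of the three pairings of two-point functions, minus the four-point function. By the Griffiths inequality the four-point function dominates each pairing. The absolute value of the cumulant is therefore at most the sum of any two of the pairings.

Consider four indices in $\{1,\dots,p\}$, and sum this bound over the sites of the corresponding cubes. If the indices coincide, we get at most $2\Sg_\ell^4$. Otherwise at least two pairings contain a pair of different indices, and we get at most $2p^{-3}\Sg_\ell^4$. Consequently,
\[
|\cum_4(t\sigma(|g|))|\le4pt^4\Sg_\ell^4\le1 .
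\]
By \eqref{ly1} and \eqref{shlosman}, the series $\sum_k\cum_{2k}(t\sigma(g))z^{2k}/(2k)!$ converges for $|z|<12^{1/4}$. In that disc its exponential equals the entire function $\av{e^{zt\sigma(g)}}$. Taking $z=i$ we find
\[
\log\av{e^{it\sigma(g)}}\le-\frac{t^2}2\av{\sigma(g)^2}+\sum_{k\ge2}\frac{12^{-k/2}}{k}\le1-\frac{t^2}2\av{\sigma(g)^2}.
\]
Finally, $\av{\sigma(g)^2}\ge(p-p^{-1})\Sg_\ell^2\ge p\Sg_\ell^2/2$.
\end{proof}

\section{Proof of Theorem \ref{t:fourier}}\label{S:fourier}

We first thin out the cube in one coordinate direction, and then repeat the operation in the others. An interval of length $\ell$ will mean a set of $\ell$ consecutive integers.

\subsection{The transfer operator}\label{ss:transfer}
Let $\Gamma\subset\Z^{d-1}$ be a finite box, and consider the Ising model on $\Z\times\Gamma$ with free boundary conditions. As $\Gamma\uparrow\Z^{d-1}$, the expectations of local functions converge to those under $\PP$. The transfer matrix between two consecutive layers is
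\[
V(X,X')=e^{H(X)/2}\prod_{y\in\Gamma}e^{\beta_cX(y)X'(y)}\;e^{H(X')/2},\qquad X,X'\in\{\pm1\}^\Gamma,
\]
where $e^{H}$ is the weight of the bonds inside a layer. It is symmetric and positive definite, and its entries are positive. Let $\lambda$ be its largest eigenvalue and $u>0$ the corresponding unit eigenvector. The layers $X_j=(\sigma_{(j,y)})_{y\in\Gamma}$ form a stationary reversible Markov chain, with invariant measure $u^2$ and transition matrix $T(X,X')=V(X,X')u(X')/(\lambda u(X))$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the scalar product and the norm of the complex space $L^2(u^2)$. On this space $T$ is self-adjoint and
\[
0\le T\le1 .
\]

\subsection{The differencing lemma}
For $a:\Z\to\R$ and $h:\Z^{d-1}\to\R$ we set $(a\otimes h)(j,y)=a(j)h(y)$.

\begin{lemma}\label{l:thin}
Let $K\ge1$, and let $n,N,\ell$ be positive integers with $N\ge4000K$ and $\ell\le n/N$. Let $h:\Z^{d-1}\to\R$ have finite support, and let $W$ be a function of finitely many spins in $\{x_1>n\}$, with $|W|\le1$. Suppose that
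\begin{equation}\label{e:hyp}
\left|\av{W\exp\big(i\sigma(\one_{[1,n]}\otimes h)\big)}\right|>e^{-K}.
\end{equation}
Then there exists $a=\sum_{k=1}^q\pm\one_{I_k}$, where $N/2\le q\le2N$ and the $I_k$ are intervals of length $\ell$ at mutual distance at least $n/N$, such that
\[
\av{\exp\big(i\sigma(a\otimes h)\big)}>e^{-400K}.
\]
\end{lemma}

\begin{proof}
In Steps 1--3 we work on a cylinder $\Z\times\Gamma$, with $\Gamma$ so large that \eqref{e:hyp} holds there. Put $F(X)=\sum_yh(y)X(y)$, and let $U$ be the unitary operator of multiplication by $e^{iF}$. We also set
\[
m=\lfloor n/N\rfloor\ge\ell,\qquad \delta=12K/N .
\]

\medskip\noindent\emph{Step 1: two almost invariant vectors.}
Define $\psi_0=1$ and $\psi_j=TU\psi_{j-1}$. Then $|\psi_j|\le1$ pointwise, and $\norm{\psi_j}$ is nonincreasing. By reversibility and the Markov property, $\psi_n(X_{n+1})$ is the conditional expectation of $\exp(i\sum_{j=1}^nF(X_j))$ given $X_{n+1},X_{n+2},\dots$ Hence \eqref{e:hyp} implies $\norm{\psi_n}>e^{-K}$. The relative losses
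\[
\gamma_j=1-\norm{\psi_j}^2/\norm{\psi_{j-1}}^2
\]
are nonnegative and satisfy $\sum_{j=1}^n\gamma_j\le-\log\norm{\psi_n}^2\le2K$.

A small loss forces $\psi_j$ to be almost invariant under $T$. Indeed, let $\mu$ be the spectral measure of $T$ for the unit vector $U\psi_{j-1}/\norm{\psi_{j-1}}$. It is a probability measure on $[0,1]$ with $\int s^2d\mu=1-\gamma_j$. For every integer $r\ge1$, the inequality $1-s^r\le r(1-s^2)$ and Jensen's inequality give
\[
\int s^2(1-s^r)\,d\mu\le r\int(s^2-s^4)\,d\mu\le r\gamma_j(1-\gamma_j).
\]
In other words,
\begin{equation}\label{e:energy}
\norm{\psi_j-T^r\psi_j}^2\le\big(\psi_j,(1-T^r)\psi_j\big)\le r\gamma_j\norm{\psi_j}^2 .
\end{equation}

The sum over $1\le j\le n-\ell$ of the quantities $\gamma_j+\gamma_{j+\ell}+\ell^{-1}\sum_{k=j+1}^{j+\ell}\gamma_k$ is at most $6K$. Since $n-\ell\ge n/2$, one of them is at most $12K/n$. We fix such an index $j$ and put
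\[
w=\psi_j,\qquad w'=\psi_{j+\ell}=(TU)^\ell w .
\]
Then $m\gamma_j\le\delta$, $m\gamma_{j+\ell}\le\delta$, and
\begin{equation}\label{e:w}
|w|\le1,\qquad\norm{w}>e^{-K},\qquad(1-\delta)\norm w^2\le\norm{w'}^2\le\norm w^2 .
\end{equation}

\medskip\noindent\emph{Step 2: a positive operator.}
Consider the contractions $B_0=T^m(TU)^\ell$ and $B=B_0T^m$. The expression $[v]=(\norm v^2-\norm{B_0v}^2)^{1/2}$ is a seminorm, and $[v]\le\norm v$. By \eqref{e:energy} and \eqref{e:w},
\[
[w]^2=\big(\norm w^2-\norm{w'}^2\big)+\big(w',(1-T^{2m})w'\big)\le3\delta\norm w^2 .
\]
It follows that $[T^mw]\le[w]+\norm{w-T^mw}\le(\sqrt3+1)\sqrt\delta\,\norm w$, and so
\[
\norm w^2-\norm{Bw}^2=\big(w,(1-T^{2m})w\big)+[T^mw]^2\le10\delta\norm w^2 .
\]
Now let $r=4m+2\ell\le6m$ and
\[
P=\tfrac12\,(T^r+B^*B).
\]
This operator is self-adjoint and nonnegative. The last estimate and \eqref{e:energy} give $(w,Pw)\ge(1-8\delta)\norm w^2$. Since $8\delta\le1/2$, Jensen's inequality for the spectral measure of $P$ yields
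\begin{equation}\label{e:power}
(w,P^Nw)\ge(1-8\delta)^N\norm w^2\ge e^{-16\delta N-2K}=e^{-194K}.
\end{equation}

\medskip\noindent\emph{Step 3: removing the vector $w$.}
We have $B^*B=T^m(U^*T)^\ell\,T^{2m}(TU)^\ell\,T^m$, a word which contains exactly $r$ factors $T$. Set
\[
I^-=[m,m+\ell-1],\qquad I^+=[3m+\ell+1,3m+2\ell],\qquad
Y_k=\sum_{j\in I^++kr}F(X_j)-\sum_{j\in I^-+kr}F(X_j).
\]
Then $B^*Bv(X_0)$ is the conditional expectation of $e^{iY_0}v(X_r)$ given $X_0$. By the Markov property,
\[
(w,P^Nw)=\av{\overline{w(X_0)}\;w(X_{Nr})\prod_{k=0}^{N-1}\frac{1+e^{iY_k}}2}.
\]
We use $|w|\le1$ and the Cauchy--Schwarz inequality. From \eqref{e:power} we get
\begin{equation}\label{e:avg}
e^{-388K}\le\av{\prod_{k=0}^{N-1}\Big(\frac12+\frac14e^{iY_k}+\frac14e^{-iY_k}\Big)}
=\mathbf E_\xi\av{\exp\Big(i\sum_{k=0}^{N-1}\xi_kY_k\Big)}.
\end{equation}
Here the $\xi_k$ are independent and take the values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$.

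\medskip\noindent\emph{Step 4: choice of the signs.}
The variables $Y_k$ in \eqref{e:avg} depend neither on $\Gamma$ nor on the index chosen in Step 1. We may therefore let $\Gamma\uparrow\Z^{d-1}$, and \eqref{e:avg} holds for $\PP$. For each $\xi$ the expectation on the right is real, by spin flip symmetry, and is at most one. By Hoeffding's inequality, the probability that fewer than $N/4$ of the $\xi_k$ are nonzero is at most $e^{-N/8}\le e^{-500K}$. Hence for some $\xi$ with at least $N/4$ nonzero entries the expectation is at least $e^{-388K}-e^{-500K}>e^{-400K}$. We take
\[
a=\sum_k\xi_k\big(\one_{I^++kr}-\one_{I^-+kr}\big).
\]
Its intervals have length $\ell$, and their mutual distances are at least $2m\ge n/N$.
\end{proof}

\subsection{The high frequencies}
We turn to \eqref{e:fourier}. Put
\[
\tau=|t|\Sg_L,\qquad b=\frac{\kappa}{5d^2},\qquad N=\lfloor\tau^b\rfloor,\qquad n=\lfloor L/5\rfloor,\qquad\eps_N=\tfrac12(2N)^{-d/2}.
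\]
By adjusting $C$ we may assume that $\tau$ exceeds any given constant depending on $d$. Since $\tau\le\frac\pi2L^d$, the side $L$ is then large too, and $n\ge L/10$. The set on which $W$ depends cannot meet both $\{x_1\le n\}$ and $\{x_1>L-n\}$. After a reflection preserving $\La_L$, we may thus assume that it lies in $\{x_1>n\}$.

Suppose first that $t^2>\eps_N$. In this case the classical argument behind \eqref{micro} is enough. Let $O$ be the set of sites of $\La_L\cap\{x_1\le n\}$ whose coordinates have odd sum, so that $|O|\ge cL^d$. Given the spins outside $O$, the function $W$ is fixed and the spins in $O$ are independent. Each of them equals $1$ with a probability $\pi_x\in[c,1-c]$, and its characteristic function has squared modulus $1-4\pi_x(1-\pi_x)\sin^2t\le e^{-ct^2}$. Therefore
\[
\left|\av{We^{itM_L}}\right|\le\exp(-ct^2L^d)\le\exp\big(-c\tau^{1-bd/2}\big)\le\exp(-c\tau^b),
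\]
where we used $b(1+d/2)\le1$.

\subsection{Iteration over the coordinates}
Suppose now that $t^2\le\eps_N$. Since $\Sg_1=1$ and $t^2\Sg_L^2=\tau^2>\eps_N$, there is a largest integer $\ell$ with $t^2\Sg_\ell^2\le\eps_N$, and $1\le\ell<L$. By \eqref{e:blocks} we have $\Sg_{\ell+1}\le C\Sg_\ell$ and $\tau\le C(L/\ell)^d|t|\Sg_\ell$. Hence
\begin{equation}\label{e:scale}
c\,\eps_N\le t^2\Sg_\ell^2\le\eps_N,\qquad\frac{\ell N}{n}\le C\tau^{b-1/d}.
\end{equation}
In particular $\ell\le n/N$ for large $\tau$.

Let $K=c_0N$, where $0<c_0\le400^{-d}/10$ will be fixed below in terms of $d$ only. For large $\tau$ we have $K\ge1$. Assume, for a contradiction, that
\[
\left|\av{We^{itM_L}}\right|>e^{-K}.
\]
We write $t\one_{\La_L}=t\,\one_{[1,L]}\otimes\dots\otimes\one_{[1,L]}$ and absorb into $W$ the factors $e^{it\sigma_x}$ with $x_1>n$. Lemma \ref{l:thin} replaces the first factor of the tensor product by a function $a_1$, removes $W$, and replaces $K$ by $400K$. We next apply the lemma in the second coordinate direction, taking for $W$ the part of the exponential which depends on $\{x_2>n\}$, and we continue in this way. All $d$ applications are legitimate, because $N\ge4000\cdot400^{d-1}K$. We end with
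\begin{equation}\label{e:lower}
\av{e^{it\sigma(g)}}>\exp(-400^dc_0N),\qquad g=a_1\otimes\dots\otimes a_d .
\end{equation}

The function $g$ is a signed sum of the indicators of $p$ translates $Q_j$ of $\La_\ell$. Their mutual distances are at least $n/N$, and $(N/2)^d\le p\le(2N)^d$. By \eqref{e:cov} and \eqref{e:scale}, for $j\ne k$ we have
\[
p^3\,\frac{\av{M_{Q_j}M_{Q_k}}}{\Sg_\ell^2}\le C\tau^{3db+\kappa(b-1/d)}\le C\tau^{-\kappa/(5d)}\le1
\]
if $\tau$ is large. Furthermore, $4pt^4\Sg_\ell^4\le4(2N)^d\eps_N^2=1$, so Proposition \ref{p:sparse} applies. By \eqref{e:scale},
\[
\tfrac14\,p\,t^2\Sg_\ell^2\ge c_1N^{d/2}\ge c_1N,
\]
with a constant $c_1=c_1(d)>0$ which does not depend on $c_0$. We conclude that $\av{e^{it\sigma(g)}}\le e^{1-c_1N}$. With the choice $c_0=400^{-d}\min\{c_1/2,1/10\}$ this contradicts \eqref{e:lower} for large $\tau$. Therefore $|\av{We^{itM_L}}|\le e^{-c_0N}$, and Theorem \ref{t:fourier} is proved. \qed

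\section{Proof of Theorem \ref{t:llt}}\label{S:llt}

\subsection{The smooth profile and the upper bound}
Define the real even function
\[
f_L(x)=\frac1{2\pi}\int_{|\tau|\le\pi\Sg_L/2}e^{-i\tau x}\av{e^{i\tau M_L/\Sg_L}}d\tau .
\]
For $k\in L+2\Z$ the difference $M_L-k$ is even, and hence
\begin{equation}\label{e:inv}
\one_{\{M_L=k\}}=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{it(M_L-k)}dt,\qquad
\PP(M_L=k)=\frac2{\Sg_L}\,f_L\Big(\frac k{\Sg_L}\Big).
\end{equation}
Theorem \ref{t:fourier}, with $W=1$, gives constants $C_j$ independent of $L$ such that
\begin{equation}\label{e:smooth}
\sup_{x\in\R}|f_L^{(j)}(x)|\le C_j,\qquad j=0,1,2,\dots
\end{equation}

To prove (a) we may assume $k\ge0$. Put $x=k/\Sg_L$ and $y=f_L(x)\ge0$. By \eqref{e:smooth}, $f_L\ge y/2$ on the interval $[x,x+y/(2C_1)]$, which contains at least $y\Sg_L/(4C_1)$ points of $x+2\Sg_L^{-1}\Z$. Together with \eqref{e:inv} and \eqref{ly2}, this yields
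\[
\frac{y^2}{4C_1}\le\PP(M_L\ge k)\le e^{-x^2/2},
\]
which is (a).

\subsection{Crossing a level}
Smoothness does not prevent a limit density from having zeros. Near a zero, however, an interval of length $\eps$ would have probability $O(\eps^3)$. We exclude this by sliding the cube along a coordinate axis. Set
\[
Z_j=\Sg_L^{-1}M_{\La_L+je_1},\qquad j\in\Z,
\]
which is a stationary sequence.

\begin{lemma}\label{l:cross}
For every $A>0$ there exist $c(A),\eps(A)>0$ with the following property. If $0<\eps\le\eps(A)$, and $L$ is large in terms of $A$ and $\eps$, then
\[
\PP(|Z_0-x|\le\eps)\ge c(A)\,\eps^{5/2}\qquad\text{for all } |x|\le A .
\]
\end{lemma}

\begin{proof}
We first bound the tail of $Z_0$ from below. Let $q\le L$ be a positive integer and $\ell=\lfloor L/q\rfloor$. The cube $\La_L$ is the disjoint union of $q^d$ translates $Q$ of $\La_\ell$ and of a remainder. By symmetry, \eqref{ly2} and the Paley--Zygmund inequality, $\PP(M_Q\ge\Sg_\ell/2)\ge3/32$. The magnetization of the remainder is nonnegative with probability at least $1/2$. By \eqref{e:blocks}, $q^d\Sg_\ell\ge cq^{\kappa/2}\Sg_L$. Choosing $q$ in terms of $A$, we deduce from the FKG inequality that
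\[
\PP(Z_0\ge A+1)\ge\rho:=\tfrac12(3/32)^{q^d}.
\]

Let $\varphi(z)=\min\{1,(z-A)_+\}$. By \eqref{e:cov} there is $R=R(A)\ge2$ such that $\av{Z_0Z_J}\le\rho^2/2$ for all $J\ge RL$. For such $J$ and for $|x|\le A$, inequality \eqref{newman} gives
\begin{equation}\label{e:far}
\PP(Z_0\le x<Z_J)\ge\av{\varphi(-Z_0)\varphi(Z_J)}\ge\rho^2-\av{Z_0Z_J}\ge\rho^2/2 .
\end{equation}

Now let $\eps<1$, $L\ge\eps^{-5/2}$ and $j=\lceil\eps^{5/2}L\rceil$, so that $j\le\min\{L,2\eps^{5/2}L\}$. We take $J=j\lceil RL/j\rceil$. On the event in \eqref{e:far}, the sequence $Z_0,Z_j,Z_{2j},\dots,Z_J$ crosses the level $x$ upwards in one of its at most $2R\eps^{-5/2}$ steps. By stationarity,
\begin{equation}\label{e:near}
\frac{\rho^2}{4R}\,\eps^{5/2}\le\PP(Z_0\le x<Z_j)\le\PP(|Z_0-x|\le\eps)+\PP(|Z_j-Z_0|>\eps).
\end{equation}
The variable $\Sg_L(Z_j-Z_0)$ is the difference of the magnetizations of two slabs of size $j\times L^{d-1}$. The cube $\La_L$ contains $\lfloor L/j\rfloor$ disjoint such slabs, and $G\ge0$. Hence the magnetization of a slab has variance at most $2j\Sg_L^2/L$, and \eqref{ly2} gives
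\[
\PP(|Z_j-Z_0|>\eps)\le4\exp\Big(-\frac{\eps^2L}{16j}\Big)\le4\exp\Big(-\frac{1}{32\sqrt\eps}\Big).
\]
For small $\eps$ this term is absorbed in the left-hand side of \eqref{e:near}.
\end{proof}

\subsection{The lower bound}
Let $x=k/\Sg_L$, with $k\in L+2\Z$ and $|x|\le A$. By \eqref{e:smooth} we have $f_L(x+s)+f_L(x-s)\le2f_L(x)+C_2s^2$. If $\eps\Sg_L\ge1$, we obtain from \eqref{e:inv}
\[
\PP(|Z_0-x|\le\eps)=\frac2{\Sg_L}\sum_{|j|\le\eps\Sg_L/2}f_L\Big(x+\frac{2j}{\Sg_L}\Big)\le4\eps\big(f_L(x)+C_2\eps^2\big).
\]
For large $L$, Lemma \ref{l:cross} then gives
\[
f_L(x)\ge\tfrac14c(A)\,\eps^{3/2}-C_2\eps^2 .
\]
We fix $\eps$, depending only on $A$ and $d$, so small that the right-hand side is positive. This proves (b).

\subsection{The equivalence of ensembles}
Let $E$ and $S$ be as in (e), and put $\eta=|S|\Sg_L/L^d$ and $\tau=t\Sg_L$. We apply \eqref{newman} to $\one_E$ and to the real and imaginary parts of $e^{itM_L}$. By \eqref{e:blocks},
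\[
\left|\av{\one_Ee^{itM_L}}-\PP(E)\av{e^{itM_L}}\right|\le|t|\,|S|\,\chi_L\le C\eta|\tau| .
\]
By Theorem \ref{t:fourier}, for $|t|\le\pi/2$ the same quantity is at most $C\exp(-c|\tau|^b)$. We take the geometric mean of the two bounds with weights $\theta$ and $1-\theta$, and integrate by means of \eqref{e:inv}. This gives
\[
\big|\PP(E\cap\{M_L=k\})-\PP(E)\,\PP(M_L=k)\big|\le\frac{C\eta^\theta}{\Sg_L}\int_\R|\tau|^\theta e^{-c(1-\theta)|\tau|^b}d\tau=\frac{C_\theta\,\eta^\theta}{\Sg_L}.
\]
Dividing by $\PP(M_L=k)$ and using (b), we obtain (e).

\subsection{Conclusion of the proof of Theorem \ref{t:llt}}
The variables $M_L/\Sg_L$ have second moment one, so their laws are tight. Suppose that they converge to $\nu$ along a subsequence. By Theorem \ref{t:fourier}, $|\hat\nu(\tau)|\le C\exp(-c|\tau|^b)$, and so $\nu$ has a density $f\in C^\infty(\R)$. The same bound and dominated convergence show that $f_L\to f$ uniformly on $\R$. In view of \eqref{e:inv}, this is \eqref{llt}. By (b) we have $f\ge c_A/2$ on $(-A,A)$ for every $A$, and (c) follows.

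It remains to identify the limit when $d\ge4$. For a continuous compactly supported function $\zeta$ on $\R^d$, let $T_L=\Sg_L^{-1}\sum_x\zeta(x/L)\sigma_x$. The triviality theorems, namely \cite{Ai}, \cite{Fr} for $d\ge5$ and \cite{ADC} for $d=4$, give
\[
\av{e^{zT_L}}-e^{z^2\av{T_L^2}/2}\longrightarrow0\qquad\text{for every } z\in\R .
\]
Given $0<\eps<1$, choose $0\le\zeta\le1$ equal to one on $[0,1]^d$ and supported in $[-\eps,1+\eps]^d$. By \eqref{sliding} and \eqref{e:blocks}, for large $L$ we have
\[
\av{(T_L-M_L/\Sg_L)^2}\le C\eps L^d\chi_{3L}\,\Sg_L^{-2}\le C\eps .
\]
Letting first $L\to\infty$ and then $\eps\to0$, we see that $M_L/\Sg_L$ converges in law to a standard Gaussian variable. Part (d) now follows from (c). \qed

\end{document}
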